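\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb,stmaryrd}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\TP}{\texorpdfstring{$T\boxslash P$}{the product}}

\begin{document}
\title{A short proof that graphs with queue number three\\ have unbounded stack number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Leung showed that the triangulated products $T\boxslash P$ of a tree and a
path, which have queue number at most $3$, have unbounded stack number. We give
a short self-contained proof, using only the pigeonhole principle and a parity
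count. It also gives explicit sizes for $T$ and $P$, and shows that $T$ needs
just one vertex of degree greater than $3$.
\end{abstract}

\tableofcontents

\section{Introduction}

We begin by recalling the two parameters.

\begin{defn}
Fix a linear order $<$ on the vertices of a graph. Two edges \emph{cross} if
they can be written as $ab$ and $cd$ with $a<c<b<d$. They \emph{nest} if they
can be written as $ab$ and $cd$ with $a<c<d<b$.
\end{defn}

\begin{defn}
An \emph{$s$-stack layout} of a graph is a linear order on its vertices,
together with a colouring of its edges by $s$ colours in which crossing edges
get different colours. In an \emph{$s$-queue layout}, nesting edges must get
different colours instead. The \emph{stack number} and the \emph{queue number}
are the least $s$ for which the respective layout exists.
\end{defn}

The work of Heath, Leighton and Rosenberg \cite{HLR} raises two questions.
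\begin{itemize}
\item Does a bound on the queue number force a bound on the stack number?
\item Does a bound on the stack number force a bound on the queue number?
\end{itemize}
Dujmovi\'c, Eppstein, Hickingbotham, Morin and Wood \cite{DEHMW} answered the
first in the negative, using graphs of queue number at most $4$. Hlin\v{e}n\'y
and Straka \cite{HS} shortened their proof, and Eppstein et al.\ \cite{EHMNSW}
found a second family, again with four queues. Leung \cite{Leung} then brought
the number of queues down to three.

\begin{thm}[Leung]\label{thm:main}
For each positive integer $s$, some graph has a $3$-queue layout but no
$s$-stack layout.
\end{thm}

The examples are the following products.

\begin{defn}
Let $T$ be a rooted tree, and write $\pi(v)$ for the parent of a non-root
vertex $v$. Let $P$ be the path $1,2,\dots,m$. The graph $T\boxslash P$ has
vertex set $V(T)\times\{1,\dots,m\}$ and the following edges, whenever both
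ends are defined:
\begin{itemize}
\item \emph{vertical} edges, from $(v,i)$ to $(\pi(v),i)$;
\item \emph{diagonal} edges, from $(v,i)$ to $(\pi(v),i+1)$;
\item \emph{horizontal} edges, from $(v,i)$ to $(v,i+1)$.
\end{itemize}
\end{defn}

Three queues always suffice for $T\boxslash P$ (Section~\ref{sec:queue}), so
Theorem~\ref{thm:main} is a consequence of the next statement. Its first
sentence is Leung's result on these products, and its second is a by-product
of our proof.

\begin{thm}\label{thm:product}
For each positive integer $s$, there are a rooted tree $T$ and a path $P$ such
that $T\boxslash P$ has no $s$-stack layout. Moreover, every vertex of $T$
other than the root can be taken to have degree at most $3$.
\end{thm}

As noted in \cite{Leung}, it follows that the strong products
$T\boxtimes P\supseteq T\boxslash P$ have unbounded stack number too. Our
contribution is a much shorter proof of Theorem~\ref{thm:product}. No result
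from the literature is assumed.

\subsection{Overview of the proof}

Our tree consists of a root joined to many copies of a binary tree $B$, so
$T\boxslash P$ contains many disjoint copies of $B\boxslash P$. The key fact,
proved in Section~\ref{sec:intervals}, is that at most $s^3$ disjoint triangles
can meet three given intervals of an $s$-stack layout.

In Section~\ref{sec:pigeonhole} we cut the layout into intervals and find a
copy of $B\boxslash P$ whose top row is spread over many intervals, but whose
triangles each meet at most two. In Section~\ref{sec:parity} we pick two of the
intervals, $X$ and $Y$, and attach to each $A\subseteq X$ a set
$S(A)\subseteq V(B)$ defined by parity. Every edge of $B$ leaving $S(A)$ yields
a triangle meeting $A$, $X\setminus A$ and $Y$. In Section~\ref{sec:proof} we
let $A$ grow through $X$. The set $S(A)$ moves from $\emptyset$ to $V(B)$ one
vertex at a time, so at some moment many edges leave it. This gives too many
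triangles.

\subsection{Comparison with the earlier proofs}

The proof in \cite{Leung} takes a tree with large degrees at every level. It
makes the layout uniform by three rounds of Ramsey arguments, one of which uses
a multidimensional Erd\H{o}s--Szekeres theorem. It then studies interleaving
monotone sequences and the geometry of colour boundaries in a family of
hexagonal grids. We need none of these steps. We also avoid the Hex lemma, used
in \cite{DEHMW,HS}, and Gromov's overlap theorem, used in \cite{EHMNSW}. The
ideas that we do take from earlier work are these.
\begin{itemize}
\item Bounding the stack number through triangles is due to Eppstein et al.\
\cite{EHMNSW}. Lemma~\ref{lem:triangles} is a special case of their lemma on
pairwise intersecting triangles.
\item Using a vertex of large degree to stop a path from concentrating in one
part of the layout goes back to \cite{DEHMW}, and also appears in
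\cite{HS,Leung}. Our edges between $X$ and $Y$ play a role similar to that of
Leung's colour boundaries.
\item The count in Lemma~\ref{lem:sperner} is the one behind Sperner's lemma
\cite{Sperner}. Lemma~\ref{lem:tree} is a weak form of known isoperimetric
bounds for trees, which also work with sums of subtree sizes; see
\cite{OY,BC,CDR}.
\item Pupyrev \cite{Pupyrev} showed that $T\boxtimes P$ has bounded stack
number if $T$ has bounded degree or bounded pathwidth, so both features of our
tree are needed. Our last step is a relative of his theorem that a layout with
few stacks which separates two consecutive copies of $T$ forces small
pathwidth.
\end{itemize}

\section{Intervals}\label{sec:intervals}

In this section we fix an $s$-stack layout of an arbitrary graph. An
\emph{interval} is a set of vertices that are consecutive in the order. For
disjoint intervals, $X<Y$ means that $X$ comes before $Y$.

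\begin{lem}\label{lem:triangles}
Let $X,Y,Z$ be disjoint intervals. A family of vertex-disjoint triangles, each
meeting all of $X,Y,Z$, has at most $s^3$ members.
\end{lem}

\begin{proof}
We may assume $X<Y<Z$. Label a triangle $xyz$, where $x\in X$, $y\in Y$ and
$z\in Z$, by the ordered triple of colours of $xy$, $xz$ and $yz$. Suppose two
disjoint triangles $xyz$ and $x'y'z'$ have the same label, with $x<x'$. Since
$xy$ and $x'y'$ do not cross, $y'<y$. Likewise $z'<z$. But then $y'<y<z'<z$, so
$y'z'$ crosses $yz$, which has the same colour. Hence the labels are distinct.
\end{proof}

\begin{lem}\label{lem:hubs}
Fix two vertices $x<y$ and a colour. A family of disjoint intervals, each
sending an edge of this colour to $x$ and an edge of this colour to $y$, has at
most five members.
\end{lem}

\begin{proof}
Among six such intervals, four contain neither $x$ nor $y$. Two of these, say
$I<J$, lie both before $x$, both after $y$, or both between $x$ and $y$. In the
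first two cases, the edge from $I$ to $x$ crosses the edge from $J$ to $y$. In
the third, the edge from $I$ to $y$ crosses the edge from $J$ to $x$.
\end{proof}

\section{Notations}

\subsection{Choice of \texorpdfstring{$T$ and $P$}{T and P}}

An edge \emph{leaves} a set of vertices if exactly one of its ends is in the
set.

\begin{lem}\label{lem:tree}
For every $k$ there are a complete binary tree $B$ and an integer
$t\in\{0,\dots,|V(B)|\}$ such that more than $k$ edges leave every set of
exactly $t$ vertices of $B$.
\end{lem}

\begin{proof}
Choose $h$ with $2^h>(2h+1)^{k+1}$, and let $B$ have $2^h-1$ vertices. The
number $n_v$ of descendants of a vertex $v$, including $v$, is $2^j-1$ for some
$j\in\{1,\dots,h\}$. Let $f$ be the indicator function of $S\subseteq V(B)$.
Put $g(v)=f(v)-f(\pi(v))$, or $g(v)=f(v)$ if $v$ is the root. Then $f(w)$ is
the sum of $g$ along the path from the root to $w$, and so
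\[
|S|=\sum_{v\in V(B)}g(v)\,n_v .
\]
If at most $k$ edges leave $S$, then at most $k+1$ terms are nonzero. Each term
is one of the $2h+1$ numbers $\pm(2^j-1)$ with $0\le j\le h$. Such sets
therefore have at most $(2h+1)^{k+1}<2^h$ different sizes, and some
$t\in\{0,\dots,2^h-1\}$ is not among them.
\end{proof}

Given $s$, take $B$ and $t$ from Lemma~\ref{lem:tree} with $k=3s^3$, and put
\[
n=|V(B)|,\qquad m=(2s+2)^{2n+1},\qquad M=3sm^2,\qquad N=s^3M^3 .
\]
Let $P$ have $m$ vertices. Let $T$ consist of a root $r$ joined to the roots of
$N$ disjoint copies of $B$.

\subsection{Start of proof}

Until the end of Section~\ref{sec:proof}, we suppose for a contradiction that
$T\boxslash P$ has an $s$-stack layout, and we fix one.

The \emph{row} of $v\in V(T)$ is the path $(v,1),\dots,(v,m)$. The $N$ copies
of $B$ give $N$ vertex-disjoint copies of $B\boxslash P$, which we call
\emph{branches}. The \emph{top row} of a branch is the row of the root of its
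copy of $B$. \emph{Column $i$} of a branch is the tree formed by its vertices
with second coordinate $i$; it has $n-1$ edges. For disjoint vertex sets $X$
and $Y$, an \emph{$X$--$Y$ edge} is an edge with one end in each.

\section{Pigeonhole arguments on \TP}\label{sec:pigeonhole}

\begin{prop}\label{prop:blocks}
The vertices of $T\boxslash P$ can be partitioned into at most $M$ intervals,
each containing at most $s+1$ vertices of each top row.
\end{prop}

\begin{proof}
Scan the vertices in order, and close the current interval as soon as it
contains $s+1$ vertices of one top row. Only the last interval can remain
unclosed. A closed interval sends vertical edges to $s+1$ different vertices of
the row of $r$, and two of these edges have the same colour. There are
$s\binom m2$ ways to choose a colour and two vertices of the row of $r$. By
Lemma~\ref{lem:hubs}, each choice serves at most five intervals. So there are
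at most $5s\binom m2+1\le M$ intervals.
\end{proof}

Fix such a partition, and call its intervals \emph{blocks}.

\begin{prop}\label{prop:branch}
In some branch, every triangle meets at most two blocks.
\end{prop}

\begin{proof}
Otherwise we get $N$ vertex-disjoint triangles, one from each branch, that each
meet three blocks. Lemma~\ref{lem:triangles} allows at most $s^3\binom M3<N$.
\end{proof}

From now on we work inside this branch. We write $B$ for its copy of the binary
tree, and $c$ for the root of $B$.

\section{Parity in one branch}\label{sec:parity}

\begin{lem}\label{lem:pair}
There are distinct blocks $X,Y$ and an index $q\in\{2,\dots,m\}$ such that
\begin{enumerate}
\item[(a)] the path $(c,1),\dots,(c,q)$ has an odd number of $X$--$Y$ edges;
\item[(b)] columns $1$ and $q$ have no $X$--$Y$ edge.
\end{enumerate}
\end{lem}

\begin{proof}
Let $I_i$ be the block containing $(c,i)$. Form a simple graph $\Gamma$ on the
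blocks met by the top row, joining $I_i$ to $I_{i+1}$ whenever they differ. Put
$D=2s+2$. Each block occurs at most $s+1$ times among $I_1,\dots,I_m$, so
$\Gamma$ has maximum degree at most $D$ and has at least $m/(s+1)=2D^{2n}$
vertices. At most $1+D+\dots+D^{2n}<2D^{2n}$ of them are within distance $2n$
of $I_1$. Hence some $I_q$ is at distance more than $2n$ from $I_1$.

Let $W$ be the subgraph of $\Gamma$ formed by the edges that the walk
$I_1,\dots,I_q$ traverses an odd number of times, ignoring the steps where it
stays in place. The vertices of odd degree in $W$ are exactly $I_1$ and $I_q$,
so $W$ contains a path between them. Thus $W$ has more than $2n$ edges, and
each is a pair of blocks satisfying (a). Columns $1$ and $q$ have $2n-2$ edges
in total, and each of these violates (b) for at most one pair.
\end{proof}

Fix $X$, $Y$ and $q$ as in the lemma.

\begin{defn}
For $A\subseteq X$, let $S(A)$ be the set of those $v\in V(B)$ for which the
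path $(v,1),\dots,(v,q)$ has an odd number of $A$--$Y$ edges.
\end{defn}

\begin{lem}\label{lem:sperner}
If an edge $uv$ of $B$ leaves $S(A)$, then some triangle with its vertices in
the rows of $u$ and $v$ meets each of $A$, $X\setminus A$ and $Y$.
\end{lem}

\begin{proof}
The vertices $(u,i)$ and $(v,i)$ with $i\le q$ span a strip of $2(q-1)$
triangles. Its boundary consists of the two horizontal paths, one edge of
column $1$ and one edge of column $q$. Each boundary edge lies in one triangle
of the strip, and each other edge lies in two.

Since $uv$ leaves $S(A)$, the two horizontal paths together have an odd number
of $A$--$Y$ edges. By (b), the two column edges are not $A$--$Y$ edges. Summing
over the strip, we find a triangle with an odd number of $A$--$Y$ edges. That
number is the product of the triangle's numbers of vertices in $A$ and in $Y$,
so it has exactly one vertex in each. By Proposition~\ref{prop:branch} its
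third vertex is in $X\cup Y$, and hence in $X\setminus A$.
\end{proof}

\section{Proof of main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:product}]
Clearly $S(\emptyset)=\emptyset$. No edge of $B$ leaves $S(X)$, by
Lemma~\ref{lem:sperner}, and $c\in S(X)$ by Lemma~\ref{lem:pair}(a). As $B$ is
connected, $S(X)=V(B)$.

Now let $A$ grow from $\emptyset$ to $X$, adding the vertices of $X$ one by one
in the order of the layout. Each added vertex lies in a single row, so $|S(A)|$
changes by at most $1$ at each step. At some moment, therefore, $|S(A)|=t$, and
then more than $3s^3$ edges of $B$ leave $S(A)$. The edges of a binary tree can
be split into three matchings, so more than $s^3$ of these edges are pairwise
disjoint. Lemma~\ref{lem:sperner} turns them into more than $s^3$
vertex-disjoint triangles, each meeting the three disjoint intervals $A$,
$X\setminus A$ and $Y$. This contradicts Lemma~\ref{lem:triangles}.
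\end{proof}

\begin{rem}\label{rem:size}
The directions of the diagonals played no part, so the proof applies to every
graph obtained from the Cartesian product of $T$ and $P$ by adding one diagonal
to each square. For $s\ge2$ we can take $h=O(s^3\log s)$ in
Lemma~\ref{lem:tree}, and the graph then has $m(1+Nn)=2^{2^{O(s^3\log s)}}$
vertices.
\end{rem}

\section{Three queues suffice for \TP}\label{sec:queue}

For completeness we verify the queue layout from \cite{Leung}. Together with
Theorem~\ref{thm:product}, this proves Theorem~\ref{thm:main}.

\begin{prop}
For every rooted tree $T$ and path $P$, the graph $T\boxslash P$ has a
$3$-queue layout.
\end{prop}

\begin{proof}
Order $V(T)$ by breadth-first search from the root, so that $\pi(v)<v$ and
$\pi$ is non-decreasing. Order the pairs $(v,i)$ first by $i$ and then by $v$,
and colour each edge by its type. The edges of one type join $x$ to $F(x)$,
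where $F$ is one of the partial maps
\[
(v,i)\mapsto(\pi(v),i),\qquad (v,i)\mapsto(\pi(v),i+1),\qquad
(v,i)\mapsto(v,i+1).
\]
Each of these maps is non-decreasing. The first always has $F(x)<x$, and the
other two always have $F(x)>x$. Two nesting edges have their left ends and
their right ends in opposite orders. If they were of the same type, we would
get $x<x'$ with $F(x)>F(x')$, which is impossible.
\end{proof}

\section{Open Problems}

One queue guarantees two stacks \cite{HLR}, and three queues guarantee no
bound. To our knowledge the remaining case, asked about in \cite{DEHMW,Leung},
is still open.

\begin{problem}
Is there an $s$ such that every graph with a $2$-queue layout has an $s$-stack
layout?
\end{problem}

We have not tried to optimise the size in Remark~\ref{rem:size}.

\begin{problem}
How many vertices must $T\boxslash P$ have for its stack number to exceed $s$?
\end{problem}

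\begin{thebibliography}{10}

\bibitem{BC} B.~V.~S. Bharadwaj and L.~S. Chandran. Bounds on isoperimetric
values of trees. arXiv:math/0701587 (2007).

\bibitem{CDR} L.~S. Chandran, A.~Das and F.~Ruskey. Isoperimetric sequences for
infinite complete binary trees, meta-Fibonacci sequences and signed almost
binary partitions. arXiv:1210.0405 (2012).

\bibitem{DEHMW} V.~Dujmovi\'c, D.~Eppstein, R.~Hickingbotham, P.~Morin and
D.~R. Wood. Stack-number is not bounded by queue-number. \emph{Combinatorica}
42 (2022), 151--164.

\bibitem{EHMNSW} D.~Eppstein, R.~Hickingbotham, L.~Merker, S.~Norin,
M.~T. Seweryn and D.~R. Wood. Three-dimensional graph products with unbounded
stack-number. \emph{Discrete Comput. Geom.} (2023). arXiv:2202.05327.

\bibitem{HLR} L.~S. Heath, F.~T. Leighton and A.~L. Rosenberg. Comparing queues
and stacks as machines for laying out graphs. \emph{SIAM J. Discrete Math.} 5
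(1992), 398--412.

\bibitem{HS} P.~Hlin\v{e}n\'y and A.~Straka. Stack and queue numbers of graphs
revisited. \emph{Proc. EUROCOMB'23}, 601--606. arXiv:2303.10116.

\bibitem{Leung} Y.~H.~A. Leung. Graphs with queue number three and unbounded
stack number. arXiv:2303.15660 (2023).

\bibitem{OY} Y.~Otachi and K.~Yamazaki. A lower bound for the vertex
boundary-width of complete $k$-ary trees. \emph{Discrete Math.} 308 (2008),
2389--2395.

\bibitem{Pupyrev} S.~Pupyrev. Book embeddings of graph products.
arXiv:2007.15102 (2020).

\bibitem{Sperner} E.~Sperner. Neuer Beweis f\"ur die Invarianz der
Dimensionszahl und des Gebietes. \emph{Abh. Math. Sem. Univ. Hamburg} 6 (1928),
265--272.

\end{thebibliography}
\end{document}
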